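\documentclass[12pt,reqno]{amsart}
\usepackage{amsfonts,amssymb}
\usepackage{a4wide}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}_c^r}
\newcommand{\dS}{\dot{\Sigma}}
\newcommand{\CG}{\mathcal{C}_{N,p}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Rotating standing waves by direct minimization]
{Standing waves for the mass-supercritical Schr\"odinger equation with rotation by direct minimization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the theorems of Luo and Yang on the existence, asymptotics, stability and multiplicity of standing waves of prescribed mass for the focusing Schr\"odinger equation in a rotating harmonic trap. Written in terms of annihilation operators, the energy satisfies a single affine lower bound. This bound keeps the local minimizer away from the boundary of the constraint and produces a second solution, which is a local minimizer among odd functions. The resulting mass range is larger and the asymptotic estimates are sharper. As a supplement, we obtain the mountain pass solution for small mass by a further minimization, without Palais--Smale sequences and for every rotation frequency below the trapping frequency.
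\end{abstract}

\maketitle

\section{Introduction and Main Results}

This paper is concerned with standing waves of prescribed mass for
\begin{equation}\label{nls}
i\partial_t\psi=-\frac12\Delta\psi+\frac{|x|^2}{2}\psi-(\Omega\cdot L)\psi-a|\psi|^{p-2}\psi,
\qquad (t,x)\in\R^+\times\R^N,
\end{equation}
where $\Omega\cdot L=-i|\Omega|(x_1\partial_2-x_2\partial_1)$. For $p=4$ this is the mean-field model of an attractive Bose--Einstein condensate in a rotating trap, see \cite{Fet}. Our standing assumptions are
\begin{equation}\label{hyp}
a>0,\qquad N=2,3,\qquad 2+\frac4N\le p<2^*:=\frac{2N}{(N-2)^+},\qquad 0<|\Omega|<1 .
\end{equation}

We write $\|\cdot\|_p$ for the norm of $L^p(\R^N)$, and all integrals are over $\R^N$. The energy space is $\Sigma=\{u\in H^1(\R^N,\mathbb C):|x|u\in L^2\}$, regarded as a real Hilbert space, with
\[
\|u\|_{\dS}^2=\|\nabla u\|_2^2+\|xu\|_2^2,\qquad \|u\|_\Sigma^2=\|u\|_{\dS}^2+\|u\|_2^2 .
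\]
We also put
\[
\psi_0=\pi^{-N/4}e^{-|x|^2/2},\qquad \delta_p=\frac{N(p-2)}{2p},\qquad
\sigma=p\delta_p\in[2,p),\qquad \kappa=\frac{1-|\Omega|}{2}.
\]

The function $e^{-i\omega t}u(x)$ solves \eqref{nls} when
\begin{equation}\label{eq}
-\frac12\Delta u+\frac{|x|^2}{2}u-(\Omega\cdot L)u-a|u|^{p-2}u=\omega u .
\end{equation}
The weak solutions of \eqref{eq} in $S(c)=\{u\in\Sigma:\|u\|_2^2=c\}$, with $\omega\in\R$ unknown, are the critical points on $S(c)$ of the $C^1$ functional
\[
I(u)=q(u)-\frac{2a}{p}\|u\|_p^p,\quad\text{where}\quad
q(u)=\frac12\|u\|_{\dS}^2-R(u),\quad R(u)=\int\bar u\,(\Omega\cdot L)u .
\]

Global minimizers were studied by J. Arbunich et al. \cite{ANS} for $p<2+\frac4N$, and by Y. Guo et al. \cite{GLY} for $N=2$, $p=4$. There are none when $p>2+\frac4N$. Following J. Bellazzini et al. \cite{BBJV,BJ}, X. Luo and T. Yang \cite{LY} therefore considered, for $r>0$ and $B(r)=\{u\in\Sigma:\|u\|_{\dS}^2\le r\}$, the local problem
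\[
m_c^r=\inf_{S(c)\cap B(r)}I,\qquad \M=\{u\in S(c)\cap B(r):I(u)=m_c^r\}.
\]
For small $c$ they showed that $\M$ is a nonempty stable set of solutions, described it as $c\to0$, and found a second solution. At the same time, A. H. Ardila and H. Hajaiej \cite{AH} constructed stable local minimizers in anisotropic traps and proved that their frequencies converge to the linear one. Later, V. D. Dinh \cite{Dinh} treated the critical rotation speed, and T. Gou and X. Shen \cite{GS} prescribed the angular momentum as well.

Our aim is to prove the four theorems of \cite{LY} more simply. We keep their numbering. Let $\CG$ be the best Gagliardo--Nirenberg constant (see Lemma \ref{lem:std}), and set
\[
\eta_c=a\,\CG^p\,r^{\frac{\sigma-2}{2}}c^{\frac{p-\sigma}{2}} .
\]
Since $p>\sigma$, there is a number $c_0>0$ such that $0<c<c_0$ holds precisely when $c>0$ and
\begin{equation}\label{small}
3Nc<r,\qquad \frac2p\,\eta_c<\frac\kappa3,\qquad \eta_c<\kappa .
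\end{equation}
The main result is the following.

\begin{theorem}\label{th1}
Assume \eqref{hyp}, $r>0$ and $0<c<c_0$. Then $\emptyset\ne\M\subset B(\frac32Nc)$. Every $u_c\in\M$ is a weak solution of \eqref{eq} for some $\omega=\omega_c$ satisfying
\begin{equation}\label{omega}
N\Big(\frac12-\eta_c\Big)\le\omega_c<\frac{m_c^r}{c}<\frac N2 .
\end{equation}
Moreover, with $l_0=\int u\psi_0$,
\begin{equation}\label{close}
\sup_{u\in\M}\|u-l_0\psi_0\|_\Sigma^2=O(c^{p/2}).
\end{equation}
\end{theorem}

The next theorem describes the limit of small mass. A critical point of $I|_{S(c)}$ is a \emph{normalized ground state} if no other critical point has lower energy.

\begin{theorem}\label{th2}
In the setting of Theorem \ref{th1}, as $c\to0^+$ we have $u_c\to0$ in $\Sigma$, and each of
\[
\frac{m_c^r}{c},\qquad\omega_c,\qquad\frac{\|\nabla u_c\|_2^2-R(u_c)}{c},\qquad\frac{\|xu_c\|_2^2-R(u_c)}{c}
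\]
tends to $\frac N2$. If in addition $p>2+\frac4N$ and $|\Omega|<\sqrt{1-4/\sigma^2}$, then $u_c$ is a normalized ground state for all sufficiently small $c$.
\end{theorem}

We recall from \cite[Lemma 3.1]{AMS} that every datum in $\Sigma$ generates a unique maximal solution $\psi\in C([0,T),\Sigma)$ of \eqref{nls}, along which $\|\psi\|_2$ and $I(\psi)$ are constant. A set $Y\subset\Sigma$ is \emph{stable} if for each $\varepsilon>0$ there is $\delta>0$ such that $\dist_\Sigma(\psi(0),Y)<\delta$ implies $\sup_{0\le t<T}\dist_\Sigma(\psi(t),Y)<\varepsilon$.

\begin{theorem}\label{th3}
In the setting of Theorem \ref{th1}, the set $\M$ is stable.
\end{theorem}

An excited state exists for the same range of parameters.

\begin{theorem}\label{th4}
In the setting of Theorem \ref{th1}, there is an odd function $\hat u_c\in S(c)$ which weakly solves \eqref{eq} for some $\omega=\hat\omega_c$ and satisfies
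\[
m_c^r<\frac{Nc}{2}<I(\hat u_c)<\frac{Nc}{2}+(1-|\Omega|)c .
\]
\end{theorem}

\begin{remark}
These statements contain \cite[Theorems 1.1--1.4]{LY}, including the explicit mass range found in the proofs there. That range is given by
\[
c<\frac{(1-|\Omega|)r}{4N},\qquad
\eta_c<\frac{p(1-|\Omega|)^3}{16(1+3|\Omega|)},\qquad
\eta_c<C_*:=\frac{1-|\Omega|^2}{2(1+3|\Omega|)},
\]
and these three conditions imply the respective conditions in \eqref{small}. The lower bound for $\omega_c$ in \cite{LY} is $N(C_*-\eta_c)$, and $C_*<\frac12$. The error in \eqref{close} is $O(c+c^{(p-\sigma)/2})$ there, and the limit in Theorem \ref{th2} is only located in $[NC_*,\frac N2]$. Finally, \cite[Theorem 1.4]{LY} assumes $|\Omega|<\sqrt{1-4/\sigma^2}$.
\end{remark}

Theorem 1.4 of \cite{LY} asserts the existence of a solution with energy above $m_c^r$. Its proof produces a mountain pass solution, whereas our $\hat u_c$ is a minimizer. We recover the mountain pass solution too, for small mass and with no extra condition on $\Omega$. This is not needed for Theorems \ref{th1}--\ref{th4}. Let $(s\star u)(x)=e^{Ns/2}u(e^sx)$.

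\begin{theorem}\label{th5}
Assume \eqref{hyp} with $p>2+\frac4N$, and let $r>0$. Let $c>0$ be sufficiently small and $u_c\in\M$. Then for all large $l$ the level
\[
\gamma(c)=\inf\Big\{\max_{[0,1]}I\circ g:\ g\in C([0,1],S(c)),\ g(0)=u_c,\ g(1)=l\star u_c\Big\}
\]
is a critical value of $I|_{S(c)}$, and $\gamma(c)>I(\hat u_c)$.
\end{theorem}

Let us outline the argument. In \cite{LY}, the rotation term is estimated by Young's inequality with a tuned parameter. The infima of $I$ over an inner ball and an outer annulus, with radii adapted to $\Omega$, are then compared, and the minimizer is expanded in Hermite functions. A ball and an annulus are compared in \cite{BBJV,Dinh} as well. The second solution of \cite{LY} requires Jeanjean's augmented functional \cite{Jea}, a special Palais--Smale sequence and a proof of its compactness.

We work instead with the quantity $D(u)=\|(\nabla+x)u\|_2^2$. It measures at once the size of $u\in S(c)$, its distance from $\mathbb C\psi_0$ and its angular momentum, and on $S(c)\cap B(r)$ we have
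\[
I(u)-\frac{Nc}{2}\ge\frac\kappa3\big(2D(u)-Nc\big).
\]
The Gaussian makes the left side negative, so minimizers have $D<\frac{Nc}2$ and are interior. The same inequality keeps the minimizer among odd functions in the interior. Since odd functions have $D\ge2c$, it also puts the energy of that minimizer above $\frac{Nc}2$.

\begin{remark}
The ingredients have precedents. Annihilation operators are the textbook tool for the linear rotating oscillator, see \cite{Fet}. Comparison with the first eigenfunction is common in local minimization at fixed mass, see \cite{JS,NTV,Yu}, and it gives the upper bound on $\omega_c$ in \cite{LY}. Using a symmetry to find further solutions is classical; for normalized solutions see \cite{PV}. Stability follows the scheme of Cazenave and Lions \cite{CL}. For the ground state assertion we keep the argument of \cite{BBJV,LY}.

In Section \ref{sec4} we minimize a maximum along fibres, as in \cite{JL,SW}. The step specific to the trap is the comparison \eqref{comp} with a Gagliardo--Nirenberg optimizer. Other constructions of mountain pass solutions, for partial confinement without rotation, are given in \cite{JS,WW}. Like the theorems of \cite{LY}, ours concern the isotropic trap. We do not discuss the anisotropic extension mentioned in \cite[Remark 1.4]{LY}.
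\end{remark}

Section \ref{sec2} collects the preliminaries. Theorems \ref{th1}--\ref{th4} are proved in Section \ref{sec3}, and Theorem \ref{th5} in Section \ref{sec4}.

\section{Preliminary Results}\label{sec2}

We use three classical facts.

\begin{lemma}\label{lem:std}
{\rm(i)} {\rm(\cite{Wei})} For $u\in H^1(\R^N,\mathbb C)$,
\[
\|u\|_p^p\le\CG^p\|\nabla|u|\|_2^{\sigma}\|u\|_2^{p-\sigma}\le\CG^p\|\nabla u\|_2^{\sigma}\|u\|_2^{p-\sigma}.
\]

{\rm(ii)} {\rm(\cite{Zha})} The space $\Sigma$ embeds compactly into $L^2$ and into $L^p$.

{\rm(iii)} The lowest eigenvalue $N$ of $-\Delta+|x|^2$ is simple, with eigenfunction $\psi_0$, and the next one is $N+2$. Thus $\|w\|_{\dS}^2\ge(N+2)\|w\|_2^2$ whenever $w\in\Sigma$ and $\int w\psi_0=0$.
\end{lemma}

Let $A_j=\partial_j+x_j$ and $D(u)=\sum_{j=1}^N\|A_ju\|_2^2$. Note that $A_j(f\psi_0)=\psi_0\,\partial_jf$.

\begin{lemma}\label{lem:D}
For every $u\in\Sigma$,
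\begin{equation}\label{id}
\|u\|_{\dS}^2=N\|u\|_2^2+D(u),\qquad R(u)=|\Omega|\im\int\overline{A_1u}\,A_2u ,
\end{equation}
and
\begin{equation}\label{q}
\kappa\|u\|_{\dS}^2\le\frac N2\|u\|_2^2+\kappa D(u)\le q(u)\le\|u\|_{\dS}^2 .
\end{equation}
In particular, $\sqrt q$ is an equivalent Hilbert norm on $\Sigma$.
\end{lemma}

\begin{proof}
By density we may take $u\in C_c^\infty$. To get \eqref{id}, expand the products and observe, integrating by parts, that $2\re\int x_j\bar u\,\partial_ju=-\|u\|_2^2$ and that $\int\partial_1\bar u\,\partial_2u$ and $R(u)$ are real. Hence $q(u)=\frac N2\|u\|_2^2+\frac12D(u)-R(u)$ with $|R(u)|\le\frac{|\Omega|}{2}D(u)$, which gives \eqref{q}.
\end{proof}

\begin{lemma}\label{lem:cpt}
Let $u_n\in B(r)$ and $\|u_n\|_2^2\to c$. Along a subsequence, $u_n\rightharpoonup u$ in $\Sigma$, where $u\in S(c)\cap B(r)$ and $I(u)\le\liminf I(u_n)$. If also $I(u_n)\to I(u)$, the convergence is strong.
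\end{lemma}

\begin{proof}
The set $B(r)$ is weakly compact. By Lemma \ref{lem:std}(ii), the $L^2$ and $L^p$ norms pass to the weak limit. The Hilbert norm $\sqrt q$ is weakly lower semicontinuous, and weak convergence together with $q(u_n)\to q(u)$ implies strong convergence.
\end{proof}

\section{Proof of Theorems \ref{th1}--\ref{th4}}\label{sec3}

\begin{proof}[\bf Proof of Theorem \ref{th1}]
Let $u\in S(c)\cap B(r)$. As $\sigma\ge2$, Lemma \ref{lem:std}(i) gives
\begin{equation}\label{nl}
a\|u\|_p^p\le\eta_c\|u\|_{\dS}^2=\eta_c\big(Nc+D(u)\big).
\end{equation}
By \eqref{q} and \eqref{small}, it follows that
\begin{equation}\label{key}
I(u)-\frac{Nc}{2}\ \ge\ \kappa D(u)-\frac{2a}{p}\|u\|_p^p\ \ge\ \frac\kappa3\big(2D(u)-Nc\big).
\end{equation}
The function $\sqrt c\,\psi_0$ has $D=0$. So it lies in $S(c)\cap B(r)$ and has energy less than $\frac{Nc}{2}$. Thus $m_c^r<\frac{Nc}{2}$, and $\M\neq\emptyset$ by Lemma \ref{lem:cpt}.

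Now let $u\in\M$. The left side of \eqref{key} is negative, so $D(u)<\frac{Nc}2$, that is,
\[
\|u\|_{\dS}^2<\frac32Nc<\frac r2 .
\]
Hence $u$ is a local minimizer of $I|_{S(c)}$ and solves \eqref{eq} with a Lagrange multiplier $\omega_c$. Testing with $u$ gives $\omega_cc=q(u)-a\|u\|_p^p<I(u)$. By \eqref{q}, \eqref{nl} and \eqref{small} we also have
\[
\omega_cc\ge\Big(\frac12-\eta_c\Big)Nc+(\kappa-\eta_c)D(u)\ge\Big(\frac12-\eta_c\Big)Nc .
\]
This proves \eqref{omega}.

Finally, $w=u-l_0\psi_0$ satisfies $D(u)=D(w)\ge2\|w\|_2^2$ by Lemma \ref{lem:std}(iii). The middle term of \eqref{key} is negative, so
\[
\|w\|_\Sigma^2=D(w)+(N+1)\|w\|_2^2\le3D(u)\le\frac{6a}{p\kappa}\|u\|_p^p
\le\frac{6a}{p\kappa}\,\CG^p\Big(\frac{3N}{2}\Big)^{\sigma/2}c^{p/2}.\qedhere
\]
\end{proof}

The ground state property relies on the Pohozaev identity. We include its standard proof.

\begin{proposition}\label{prop:poh}
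Every weak solution $v\in\Sigma$ of \eqref{eq} satisfies
\[
Q(v):=\|\nabla v\|_2^2-\|xv\|_2^2-2a\delta_p\|v\|_p^p=0 .
\]
\end{proposition}

\begin{proof}
Since $p<2^*$, interior elliptic regularity gives $v\in C^2$. Let $X=\chi(|x|/n)x$, where $\chi\in C_c^\infty(\R)$ is real and equals $1$ near $0$, and let $G=X\cdot\nabla+\frac12\dv X$. The operator $G$ is antisymmetric and commutes with the symmetric operator $\Omega\cdot L$. Hence $\re\int(\Omega\cdot L+\omega)v\;\overline{Gv}=0$, and testing \eqref{eq} with $2Gv$ gives
\[
\re\int\Big(\sum_{j,k}\partial_jX_k\,\partial_jv\,\partial_k\bar v+\frac12\bar v\,\nabla v\cdot\nabla\dv X\Big)
-\int x\cdot X|v|^2-\frac{a(p-2)}{p}\int|v|^p\dv X=0 .
\]
Let $n\to\infty$ and use dominated convergence.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{th2}]
Theorem \ref{th1} gives $u_c\to0$, and the first two limits follow from \eqref{omega}. By \eqref{close}, $\|u_c-l_0\psi_0\|_\Sigma^2=o(c)$, and therefore $|l_0|^2=c+o(c)$. The other two limits follow, because $\|\nabla\psi_0\|_2^2=\|x\psi_0\|_2^2=\frac N2$ and $R(\psi_0)=0$.

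Now let $|\Omega|^2<1-4/\sigma^2$, and suppose that $v$ is a critical point of $I|_{S(c)}$ with $I(v)<m_c^r$. Then
\[
\frac{Nc}2>I(v)-\frac{Q(v)}\sigma\ge\Big(\frac12-\frac1\sigma\Big)\|\nabla v\|_2^2+\Big(\frac12+\frac1\sigma\Big)\|xv\|_2^2-|\Omega|\,\|\nabla v\|_2\|xv\|_2 .
\]
The right side is a positive definite quadratic form in $(\|\nabla v\|_2,\|xv\|_2)$, with coefficients independent of $c$. For small $c$ this forces $v\in B(r)$, which contradicts $I(v)<m_c^r$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{th3}]
Suppose that $\M$ is not stable. By continuity in time, for every small $\varepsilon>0$ there are solutions $\phi_n$ of \eqref{nls} and times $t_n$ with
\[
\dist_\Sigma(\phi_n(0),\M)\to0,\qquad\dist_\Sigma(\phi_n(t_n),\M)=\varepsilon .
\]
Since $\M\subset B(\frac r2)$, we can fix $\varepsilon$ so small that $u_n=\phi_n(t_n)$ lies in $B(r)$. Mass and energy are conserved and are uniformly continuous on bounded sets, so $\|u_n\|_2^2\to c$ and $I(u_n)\to m_c^r$. The weak limit given by Lemma \ref{lem:cpt} therefore belongs to $\M$, and the convergence is strong. This contradicts $\dist_\Sigma(u_n,\M)=\varepsilon$.
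\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{th4}]
The odd function $\phi=\sqrt c\,(x_1+ix_2)\psi_0$ belongs to $S(c)$. By \eqref{id} it has $D(\phi)=2c$ and $R(\phi)=|\Omega|c$. So $\phi\in B(r)$ and $I(\phi)<q(\phi)=\frac{Nc}2+2\kappa c$. By Lemma \ref{lem:cpt}, $I$ has a minimizer $\hat u_c$ among the functions in $S(c)\cap B(r)$ with $u(-x)=-u(x)$. Lemma \ref{lem:std}(iii) gives $D(\hat u_c)\ge2c$, so \eqref{key} yields
\[
0<\frac\kappa3\big(2D(\hat u_c)-Nc\big)\le I(\hat u_c)-\frac{Nc}{2}<2\kappa c .
\]
This proves the energy bounds. It also shows that $\|\hat u_c\|_{\dS}^2<\frac32Nc+3c\le3Nc<r$. Hence there is a multiplier $\hat\omega_c$ such that the weak form of \eqref{eq} holds for all odd test functions. It holds for even test functions too, since every integrand is then odd.
\end{proof}

\section{Proof of Theorem \ref{th5}}\label{sec4}

In this section $\sigma>2$. For $u\in\Sigma\setminus\{0\}$ we have
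\begin{equation}\label{fibre}
I(s\star u)=\frac{e^{2s}}{2}\|\nabla u\|_2^2+\frac{e^{-2s}}{2}\|xu\|_2^2-R(u)-\frac{2a}{p}e^{\sigma s}\|u\|_p^p ,
\end{equation}
which tends to $-\infty$ as $s\to+\infty$. Define
\[
J(u)=\max_{s\ge0}I(s\star u),\qquad U=\{u\in\Sigma:Q(u)>0\}.
\]

\begin{lemma}\label{lem:fib}
For $u\in U$ there is $s(u)>0$ such that $I(s\star u)$ increases on $[0,s(u)]$ and decreases afterwards. The functions $s(\cdot)$ and $J$ are $C^1$ on the open set $U$, and
\begin{equation}\label{dJ}
J'(u)\varphi=I'(s(u)\star u)\,(s(u)\star\varphi),\qquad\varphi\in\Sigma .
\end{equation}
If both $u$ and $t\star u$ lie in $U$, then $J(t\star u)=J(u)$.
\end{lemma}

\begin{proof}
The derivative of \eqref{fibre} in $s$ is $Q(s\star u)$, and
\[
e^{-2s}Q(s\star u)=\|\nabla u\|_2^2-e^{-4s}\|xu\|_2^2-2a\delta_pe^{(\sigma-2)s}\|u\|_p^p
\]
is concave in $s$, is positive at $0$ and tends to $-\infty$. It therefore has exactly one positive zero $s(u)$, and this zero is simple. The implicit function theorem and the chain rule give the regularity and \eqref{dJ}. In the last assertion we may assume $t\ge0$ by symmetry. Then $t<s(u)$, so the two maxima agree.
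\end{proof}

Equality in Lemma \ref{lem:std}(i) is attained by a positive function \cite{Wei}. This function decays exponentially \cite[Theorem 8.1.1]{Caz}, so it lies in $\Sigma$. Scaling its amplitude and its variable, we obtain an optimizer $W$ with $\|W\|_2^2=c$ and $\|\nabla W\|_2=1$. Set
\[
P=\|W\|_p^p=\CG^pc^{\frac{p-\sigma}{2}},\qquad
\beta=\frac{\|xW\|_2^2}{1-|\Omega|^2}=O(c^2),\qquad
K=\{u\in S(c):\|u\|_p^p=P\}.
\]
We take $c<c_0$ so small that
\begin{equation}\label{small2}
2\beta+2a\delta_pP<1,\qquad \frac{2a}{p}\Big(\frac5\kappa\Big)^{\sigma/2}P<1,\qquad\frac32Nc<1 .
\end{equation}
On $K$, Lemma \ref{lem:std}(i) gives $\|\nabla u\|_2\ge\|\nabla|u|\|_2\ge1$. Consequently
\begin{equation}\label{inU}
\{u\in K:\|xu\|_2^2\le2\beta\}\subset U ,
\end{equation}
and in particular $W\in U$. Next, let $b=\Omega\wedge x$. The diamagnetic inequality $|(\nabla-ib)u|\ge|\nabla|u||$ (see \cite[Theorem 7.21]{LL}) gives
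\[
2q(u)=\|(\nabla-ib)u\|_2^2+\int(|x|^2-|b|^2)|u|^2\ge\|\nabla|u|\|_2^2+(1-|\Omega|^2)\|xu\|_2^2 .
\]
Applying this to $s\star u$ and using $R(W)=0$, we get
\begin{equation}\label{comp}
I(s\star u)\ge I(s\star W)+\frac{1-|\Omega|^2}{2}e^{-2s}\big(\|xu\|_2^2-\beta\big),\qquad u\in K,\ s\in\R .
\end{equation}
Finally, each $u\in S(c)$ can be written uniquely as $u=\theta(u)\star\Pi(u)$ with $\Pi(u)\in K$. Here $\theta(u)=\sigma^{-1}\log(\|u\|_p^p/P)$, and both $\theta$ and $\Pi$ are continuous.

\begin{proposition}\label{prop:min}
The infimum $\mu=\inf_KJ$ is attained at some $v$ with $\|xv\|_2^2\le\beta$, and $s(v)\star v$ is a critical point of $I|_{S(c)}$ with energy $\mu$.
\end{proposition}

\begin{proof}
The set $K$ is sequentially weakly closed by Lemma \ref{lem:std}(ii). On $K$, the functional $J\ge I$ is coercive, and it is a supremum of weakly lower semicontinuous functionals. Hence a minimizer $v$ exists. If $\|xv\|_2^2>\beta$, then \eqref{comp} with $s=s(W)$ gives $J(v)>J(W)$, which is impossible. So $\|xv\|_2^2\le\beta$, and $v\in U$ by \eqref{inU}.

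For $u\in S(c)$ near $v$, both $u$ and $\Pi(u)$ lie in $U$, whence $J(u)=J(\Pi(u))\ge J(v)$. Thus $v$ is a critical point of $J|_{S(c)}$. The conclusion follows from \eqref{dJ}, since $\varphi\mapsto s(v)\star\varphi$ is a bijection of $\Sigma$ preserving the $L^2$ product.
\end{proof}

It remains to identify $\mu$ with the mountain pass level.

\begin{proof}[\bf Proof of Theorem \ref{th5}]
We first show that $\gamma(c)\ge\mu$. Let $w\in K$. The inequality $I(s\star w)\ge\mu$ holds at $s=s(w)$ if $\|xw\|_2^2\le2\beta$. By \eqref{comp}, it holds at $s=s(W)$ if $\|xw\|_2^2\ge\beta$. When both conditions are met, it holds between these two points by Lemma \ref{lem:fib}. Define $\tau:K\to(0,\infty)$ by
\[
\tau(w)=\begin{cases}
s(w),&\|xw\|_2^2\le\beta,\\
(1-t)s(w)+t\,s(W),&\|xw\|_2^2=(1+t)\beta,\quad 0\le t\le1,\\
s(W),&\|xw\|_2^2\ge2\beta .
\end{cases}
\]
Then $F=\theta-\tau\circ\Pi$ is continuous on $S(c)$, and $I\ge\mu$ wherever $F=0$. Since $\|\nabla u_c\|_2^2\le\frac32Nc<1$, we have $\|u_c\|_p^p<P$, so $F(u_c)<0$. On the other hand, $F(l\star u_c)=F(u_c)+l>0$ for large $l$. Every admissible path therefore meets $\{F=0\}$.

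For the reverse inequality, take $s$ with $e^{2s}=5/\kappa$. By \eqref{q} and \eqref{small2},
\begin{equation}\label{mu}
\mu\ge I(s\star v)\ge5\|\nabla v\|_2^2-1\ge4\|\nabla v\|_2^2\ge4 .
\end{equation}
Replacing $v$ by $-v$ if necessary, assume $\re\int u_c\bar v\ge0$. For $0\le t\le1$ let $z_t=(1-t)u_c+tv$, so that $\|z_t\|_2^2\ge\frac c2$, and let $h(t)=\sqrt c\,z_t/\|z_t\|_2$. Both $\|u_c\|_{\dS}^2$ and $\|v\|_{\dS}^2$ are at most $2\|\nabla v\|_2^2$. Hence
\[
I(h(t))\le\|h(t)\|_{\dS}^2\le4\|\nabla v\|_2^2\le\mu .
\]
Join $u_c$ to $v$ by $h$, then $v$ to $l\star v$ by dilations, and then $l\star v$ to $l\star u_c$ by $l\star h(1-t)$. On the second arc $I\le J(v)=\mu$. On the third arc $I<0$ for large $l$, by \eqref{fibre} and the compactness of $h([0,1])\subset S(c)$.

Thus $\gamma(c)=\mu$, which is a critical value by Proposition \ref{prop:min}. Finally, $I(\hat u_c)<(\frac N2+1)c<1<\mu$ by \eqref{small2} and \eqref{mu}.
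\end{proof}

\begin{thebibliography}{99}

\bibitem{AMS} P. Antonelli, D. Marahrens, C. Sparber, On the Cauchy problem for nonlinear Schr\"odinger equations with rotation, Discrete Contin. Dyn. Syst. 32 (2012), 703--715.

\bibitem{ANS} J. Arbunich, I. Nenciu, C. Sparber, Stability and instability properties of rotating Bose--Einstein condensates, Lett. Math. Phys. 109 (2019), 1415--1432.

\bibitem{AH} A. H. Ardila, H. Hajaiej, Global well-posedness, blow-up and stability of standing waves for supercritical NLS with rotation, arXiv:2008.09907.

\bibitem{BBJV} J. Bellazzini, N. Boussa\"id, L. Jeanjean, N. Visciglia, Existence and stability of standing waves for supercritical NLS with a partial confinement, Comm. Math. Phys. 353 (2017), 229--251.

\bibitem{BJ} J. Bellazzini, L. Jeanjean, On dipolar quantum gases in the unstable regime, SIAM J. Math. Anal. 48 (2016), 2028--2058.

\bibitem{Caz} T. Cazenave, Semilinear Schr\"odinger Equations, Courant Lecture Notes in Mathematics 10, Amer. Math. Soc., 2003.

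\bibitem{CL} T. Cazenave, P.-L. Lions, Orbital stability of standing waves for some nonlinear Schr\"odinger equations, Comm. Math. Phys. 85 (1982), 549--561.

\bibitem{Dinh} V. D. Dinh, Existence and stability of standing waves for nonlinear Schr\"odinger equations with a critical rotational speed, arXiv:2201.02682.

\bibitem{Fet} A. L. Fetter, Rotating trapped Bose--Einstein condensates, Rev. Mod. Phys. 81 (2009), 647--691.

\bibitem{GS} T. Gou, X. Shen, Nonlinear bound states with prescribed angular momentum in the mass supercritical regime, arXiv:2502.19134.

\bibitem{GLY} Y. Guo, Y. Luo, W. Yang, The nonexistence of vortices for rotating Bose--Einstein condensates with attractive interactions, Arch. Ration. Mech. Anal. 238 (2020), 1231--1281.

\bibitem{Jea} L. Jeanjean, Existence of solutions with prescribed norm for semilinear elliptic equations, Nonlinear Anal. 28 (1997), 1633--1659.

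\bibitem{JL} L. Jeanjean, S.-S. Lu, A mass supercritical problem revisited, arXiv:2002.03973.

\bibitem{JS} L. Jeanjean, L. Song, Multiplicity result for a mass supercritical NLS with a partial confinement, arXiv:2502.11472.

\bibitem{LL} E. H. Lieb, M. Loss, Analysis, 2nd ed., Graduate Studies in Mathematics 14, Amer. Math. Soc., 2001.

\bibitem{LY} X. Luo, T. Yang, Multiplicity, asymptotics and stability of standing waves for nonlinear Schr\"odinger equation with rotation, arXiv:2008.10811.

\bibitem{NTV} B. Noris, H. Tavares, G. Verzini, Normalized solutions for nonlinear Schr\"odinger systems on bounded domains, Nonlinearity 32 (2019), 1044--1072.

\bibitem{PV} D. Pierotti, G. Verzini, Normalized bound states for the nonlinear Schr\"odinger equation in bounded domains, arXiv:1607.04520.

\bibitem{SW} A. Szulkin, T. Weth, The method of Nehari manifold, in: Handbook of Nonconvex Analysis and Applications, Int. Press, 2010, 597--632.

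\bibitem{WW} J. Wei, Y. Wu, On some nonlinear Schr\"odinger equations in $\R^N$, arXiv:2112.04746.

\bibitem{Wei} M. I. Weinstein, Nonlinear Schr\"odinger equations and sharp interpolation estimates, Comm. Math. Phys. 87 (1983), 567--576.

\bibitem{Yu} J. Yu, Normalized solutions for the Sobolev critical Schr\"odinger equation with trapping potential, arXiv:2511.19271.

\bibitem{Zha} J. Zhang, Stability of standing waves for nonlinear Schr\"odinger equations with unbounded potentials, Z. Angew. Math. Phys. 51 (2000), 498--503.

\end{thebibliography}

\end{document}
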